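\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\tmix}{t_{\rm mix}}

\begin{document}

\begin{center}
{\large Hyperplane Arrangements, Independent Labels, and Cutoff in Shuffling Cards}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A random vector in $\mathbb{R}^n$ defines a random walk on the chambers
of the reflection arrangements of types $A$, $B$ and $D$. It is shown
that if the coordinates of the vector are independent, then the total
variation distance to stationarity falls from near one to near zero
within $O(\log\log n)$ relaxation times. The coordinates may have
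arbitrary and different laws, and the order $\log\log n$ is best
possible. In particular there is cutoff for inverse riffle shuffles in
which every card has its own bias, the biases being bounded away from
$0$ and $1$. The proof needs no knowledge of the stationary distribution
or of the mixing time. It extends to subarrangements, including acyclic
orientations of many graphs.
\end{abstract}

\section{Introduction and Background}

Bayer and Diaconis \cite{BaD} proved that riffle shuffles mix $n$ cards
abruptly, after $\frac32\log_2 n$ steps. Bidigare, Hanlon and Rockmore
\cite{BHR} showed that inverse riffle shuffles belong to a large family of
random walks on the chambers of a hyperplane arrangement, and Brown and
Diaconis \cite{BrD} developed the theory of that family. Fulman \cite{F}
used it to define riffle shuffles for all finite Coxeter groups, and
asked whether the resulting chains have cutoff.

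The eigenvalues of every hyperplane walk are known, and so is a
coupling bound on its distance to stationarity. Neither gives
cutoff in total variation. For riffle shuffles the coupling time is
$2\log_2 n$, and the deck is mixed earlier because an observer cannot
tell which pairs of cards have not yet been separated. Cutoff has
therefore been proved one model at a time, by computing the mixing
time. The argument in \cite{BaD} rests on an exact formula. When all cards
share a common bias, the mixing time was conjectured by Lalley \cite{L}
and established twenty years later by Sellke \cite{Se}. Sellke, Shi and
Wang \cite{SSW} treat general cuts. These proofs use the fact that the
stationary distribution is uniform. Jonasson \cite{J} studies the Tsetlin
library, where it is not. For cutoff in separation distance see
\cite{ADS} and \cite{N}.

This paper proves a general theorem for the walks in which the cards
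receive independent random labels and are then sorted by label. Let
$d(t)$ be the worst case total variation distance after $t$ steps, and
let $\trel$ be the relaxation time. We show that in types $A$, $B$ and $D$,
whatever the laws of the labels,
\[ (1-d(t))\, d(t+\tau) \leq C (\log n)^2 e^{-\tau/(C\trel)} \]
with an absolute constant $C$. Thus cutoff holds once the mixing time is
large compared to $\trel\log\log n$. Up to the factor $\log\log n$ this is
Peres' product condition, which is necessary for cutoff and is known not
to be sufficient for general chains (Chapter 18 of \cite{LP}).

As an example, let card $v$ be selected with probability $p_v\in[.1,.9]$,
independently of the other cards, and move the selected cards to the top
without changing their relative order. This chain is in general not
reversible, and we know no usable formula for its stationary
distribution. It has cutoff for every choice of the $p_v$. Taking the
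$p_v$ equal gives a short proof of the existence of the cutoff in
\cite{Se}, though not of its location.

Section \ref{prod} gives the definitions and the main theorem. The proof
treats the walk as a channel whose input is the starting
chamber. Section \ref{conc} shows that if $d(t)$ is bounded away from one,
then the channel at time $t$ reveals little about any bits encoded in the
input. Section \ref{amp} shows that if $d(t+\tau)$ is not small, then some
encoding is revealed to an extent exponential in $\tau/\trel$. Section
\ref{cut} deduces cutoff and shows that the theorem is sharp.

Two ideas are borrowed. Deriving cutoff from the variance of a
log-likelihood is due to Salez \cite{Sa}, and Pedrotti and Salez \cite{PS}
bound such a variance by the time derivative of an entropy. Their bounds
involve the logarithm of the smallest transition probability, which has
order $n$ for riffle shuffles. We differentiate instead in the proportion
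of cards which are observed, as one does with erasure channels in coding
theory \cite{KKM}.

\section{Product Shuffles on Hyperplane Arrangements} \label{prod}

Throughout $n\geq 3$, logarithms are natural unless a base is shown, and
$C$ denotes absolute constants which may change from line to line. The
elements of $[n]=\{1,\dots,n\}$ are called cards. Let $\R$ be one of the
following arrangements in $\mathbb{R}^n$: all hyperplanes $x_u=x_v$ (type
$A$), all $x_u=\pm x_v$ (type $D$), or all $x_u=\pm x_v$ together with all
$x_u=0$ (type $B$). Let $\A$ be a subset of $\R$, the main case being
$\A=\R$. A hyperplane $H$ is identified with a linear form defining it,
and a chamber with its list of signs. Call $y\in\mathbb{R}^n$ generic if
the numbers $|y_v|$ are distinct and non-zero. Every chamber contains
generic points.

\vspace{1ex}

{\bf Definition 1:} Let $\xi=(\xi_1,\dots,\xi_n)$ have independent real
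coordinates, called labels. The product shuffle driven by $\xi$ is the
Markov chain on the chambers of $\A$ which moves from the chamber of $y$
to the chamber of $\xi+\eta y$, for $\eta>0$ sufficiently small.

\vspace{1ex}

This is the walk of \cite{BHR} in which a face $F$ has weight $P(\xi\in
F)$. Let $\xi^1,\xi^2,\dots$ be independent copies of $\xi$, with $\xi^1$
standing for the most recent step. The state $X_t^y$ after $t$ steps from
$y$ gives each $H\in\A$ the sign of the first non-zero term of
\begin{equation} \label{lex}
H(\xi^1),\ H(\xi^2),\ \dots,\ H(\xi^t),\ H(y).
\end{equation}
Put
\[ \lambda=\max_{H\in\R}P(H(\xi)=0), \qquad \trel=\frac{1}{1-\lambda}, \]
and assume that $\lambda<1$. By \cite{BHR}, $\lambda$ is the second largest
eigenvalue of the walk on $\R$. Letting $t\to\infty$ in (\ref{lex}) gives
the unique stationary distribution $\pi$. Let $d(t)$ be the maximum over
$y$ of the total variation distance between the law of $X^y_t$ and $\pi$,
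and let $\tmix(\epsilon)$ be the least $t$ with $d(t)\leq\epsilon$.

\vspace{1ex}

{\bf Examples:}
\begin{enumerate}
\item In type $A$, labels uniform on $\{1,\dots,x\}$ give the inverse
$x$-shuffle of \cite{BaD}. In type $B$ with $x$ odd, labels uniform on the
integers of absolute value at most $\frac{x-1}{2}$ give the shuffle
$H_{B_n,x}$ of \cite{F}. Identically distributed labels in type $A$ give
the inverses of the shuffles in \cite{Se}.
\item Suppose that card $v$ is moved to the top at the times of a Poisson
process of rate $w_v$. Label $v$ by the time of its last move in $(0,h]$,
or by $0$ if there is none. This gives the Tsetlin library in continuous
time, observed at multiples of $h$.
\item If $\A$ consists of the hyperplanes $x_u=x_v$ for the edges $uv$ of
a graph, one obtains a walk on acyclic orientations as in \cite{AD}.
\end{enumerate}

{\bf Definition 2:} For $S\subseteq[n]$ let $\A_S$ consist of the
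hyperplanes of $\A$ which involve only cards in $S$. Let $J$ be the largest
number of chambers of $\A_S$ contained in one chamber of $\A_{S-v}$, over
all $S$ and all $v\in S$. Put $L=\log(nJ)$.

\vspace{1ex}

Thus $J$ counts the ways of inserting one card, and $\A_S$ has at most
$J^n$ chambers. For $\A=\R$ one has $J=n$ in type $A$ and $J=2n$ in type
$B$. A chamber of type $D$ contains at most two chambers of type $B$, so
$J\leq 4n$ in type $D$.

\begin{theorem} \label{main}
There is an absolute constant $C$ such that every product shuffle
satisfies
\[ (1-d(t))\,d(t+\tau)\leq CL^2e^{-\tau/(C\trel)} \]
for all integers $t,\tau\geq0$. In particular, on the reflection
arrangements of types $A$, $B$ and $D$, for $0<\epsilon<\frac12$,
\[ \tmix(\epsilon)-\tmix(1-\epsilon)\leq
C\,\trel\,\log\left(\frac{\log n}{\epsilon}\right). \]
\end{theorem}

The theorem is proved by estimating the following quantity in two
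directions.

\vspace{1ex}

{\bf Definition 3:} An encoding is a map $\sigma\mapsto y(\sigma)$ from a
cube $\{-1,1\}^m$, of any dimension, to generic points. Fix $t$. Let
$\sigma$ be uniform on the cube, and let $S$ contain each card
independently with probability $\theta$. Take $\sigma$, $S$ and the labels
to be independent. Let $X_S$ be the list of signs of $X_t^{y(\sigma)}$ on
$\A_S$. Writing $\sigma_T=\prod_{i\in T}\sigma_i$, define
\[ \Phi_t(\theta)=\sum_{1\leq|T|\leq2}
E\left[E(\sigma_T\mid S,X_S)^2\right]. \]

Cards can be discarded after they are observed, so $\Phi_t(\theta)$ is
non-decreasing in $\theta$.

\section{Concentration of Information} \label{conc}

In this section $t$ and the encoding are fixed, and $\delta=1-d(t)$ is
assumed to be positive. For a fixed set $S$, let $p_S(\cdot\mid\sigma)$ be
the conditional law of $X_S$ given $\sigma$, and let $p_S$ be its
unconditional law. Put
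\[ Z_S=\log\frac{p_S(X_S\mid\sigma)}{p_S(X_S)}, \qquad I(\theta)=E(Z_S), \]
where in the expectation $S$ is random as in Definition 3. The function
$I$ is a polynomial. It is non-negative on $[0,1]$, being an average of
mutual informations.

The Efron--Stein inequality will be used in the following form (Theorem
3.1 of \cite{BLM}). If $Z$ is a function of $n$ independent variables, and
$Z^{(v)}$ is any function of the variables other than the $v$th, then
${\rm Var}(Z)\leq\sum_v E(Z-Z^{(v)})^2$.

\begin{lemma} \label{var}
The function $I$ is non-decreasing on $[0,1]$, and for $0<\theta\leq1$,
\[ E\,{\rm Var}(Z_S\mid\sigma)\leq C\,(L\,I'(\theta)+1). \]
\end{lemma}

\begin{proof}
Put $\Delta_v=Z_S-Z_{S-v}$, which is zero when $v\notin S$.
Differentiating the weights $\theta^{|S|}(1-\theta)^{n-|S|}$ gives
\[ \theta I'(\theta)=\sum_v E(\Delta_v). \]
Attach to each card $v$ its $t$ labels and the indicator of $v\in S$. Given
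$\sigma$, the variable $Z_S$ is a function of these $n$ independent pieces
of data, and $Z_{S-v}$ does not involve the $v$th. Hence
\[ E\,{\rm Var}(Z_S\mid\sigma)\leq\sum_v E(\Delta_v^2). \]

Now fix $S$ and $v\in S$. Then $\Delta_v=\log(p(X_S)/q(X_S))$, where $p$ is
the law of $X_S$ given $X_{S-v}$ and $\sigma$, and $q$ is its law given
$X_{S-v}$ alone. Thus $E(e^{-\Delta_v})\leq1$. With
$\phi(z)=z-1+e^{-z}\geq 0$ it follows that $E(\Delta_v)\geq
E\phi(\Delta_v)\geq0$, so $I$ is non-decreasing.

One has $\phi(z)\geq z^2/2$ for $z\leq0$ and $\phi(z)\geq z^2/(2+z)$ for
$z\geq0$. Therefore $z^2\leq(2+3L)\phi(z)$ for all $z\leq3L$. Since $q$ is
supported on at most $J$ chambers,
\[ P(\Delta_v>z)\leq P(q(X_S)<e^{-z})\leq Je^{-z}. \]
Splitting at $3L$ gives
\[ E(\Delta_v^2)\leq(2+3L)E(\Delta_v)+Je^{-3L}(9L^2+6L+2). \]
Average over $S$, sum over $v$, and use $nJ=e^L$.
\end{proof}

The next lemma is the only place where $\delta$ enters. Nothing is used
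about $\pi$ except that it does not depend on $\sigma$.

\begin{lemma} \label{second}
For $0<\theta\leq 1$, one has $E(Z_S^2)\leq C\delta^{-1}(L\,I'(\theta)+L^2)$.
\end{lemma}

\begin{proof}
Let $\mu(\sigma)\geq0$ and $V(\sigma)$ be the conditional mean and variance
of $Z_S$ given $\sigma$. Let $\pi_S$ be the image of $\pi$ on the chambers
of $\A_S$. Projection does not increase total variation distance, so for
all $S$ and $\sigma$,
\[ \sum_x\min\{p_S(x\mid\sigma),\pi_S(x)\}\geq\delta. \]
Put $z=4L+\log(1/\delta)$, and let $\beta(\sigma)$ be the average over $S$ of
\[ \pi_S\{x:p_S(x\mid\sigma)>e^zp_S(x)\}. \]
Then $P(Z_S\leq z\mid\sigma)\geq\delta-\beta(\sigma)$. Markov's inequality
in $\sigma$, for fixed $S$ and $x$, gives $E(\beta)\leq e^{-z}$.

If $\beta(\sigma)\leq\delta/2$, then Chebyshev's inequality gives $\mu\leq
z+\sqrt{2V/\delta}$, so that $\mu^2\leq2z^2+4V/\delta$. The remaining
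$\sigma$ have probability at most $2e^{-z}/\delta\leq2n^{-4}$. Since
$Z_S\leq-\log p_S(X_S)$ and there are at most $J^n$ chambers,
$P(Z_S>w)\leq J^ne^{-w}$ for all $w$. Hence $E(\mu^4)\leq
E\max(Z_S,0)^4\leq C(nL)^4$. By the Cauchy--Schwarz inequality the
remaining $\sigma$ contribute at most $CL^2$ to $E(\mu^2)$. Thus
\[ E(Z_S^2)=E(V)+E(\mu^2)\leq5\delta^{-1}E(V)+2z^2+CL^2. \]
The result follows from Lemma \ref{var} and $z^2\leq CL^2/\delta$.
\end{proof}

Lemma \ref{level} is a standard consequence of hypercontractivity. Recall
Bonami's inequality (Theorem 9.21 of \cite{O}): a polynomial $f$ of degree
at most two on the uniform cube satisfies $\|f\|_k\leq(k-1)\|f\|_2$ for
$k\geq2$.

\begin{lemma} \label{level}
Let $\nu$ be a probability measure on $\{-1,1\}^m$ with relative entropy
$D$ with respect to the uniform measure. Then
$\sum_{1\leq|T|\leq2}(E_\nu\sigma_T)^2\leq C(1+D^2)$.
\end{lemma}

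\begin{proof}
Let $w^2$ be the left side, with $w>0$, and put $f=w^{-1}\sum_{1\leq |T|\leq 2}
(E_\nu\sigma_T)\sigma_T$. Then $\|f\|_2=1$ and $E_\nu f=w$. Under the
uniform measure $E|f|^k\leq k^k\leq e^kk!$ for $k\geq1$, so
$E(e^{f/(2e)})\leq2$. The variational formula for relative entropy gives
$w/(2e)\leq D+\log2$.
\end{proof}

\begin{prop} \label{upper}
Every encoding satisfies $\Phi_t(\frac12)\leq CL^2/(1-d(t))^2$.
\end{prop}

\begin{proof}
By Lemma \ref{second}, with $A=C/\delta\geq1$,
\[ I(\theta)^2\leq E(Z_S^2)\leq A(L\,I'(\theta)+L^2). \]
Suppose that $I(\frac34)>8AL$. Then $I'\geq I^2/(2AL)$ throughout
$[\frac34,1]$. Integrating the derivative of $-1/I$ over this interval
gives $1/I(\frac34)\geq1/(8AL)$, a contradiction.

Hence $I(\frac34)\leq8AL$, and some $\theta\in[\frac12,\frac34]$ has
$I'(\theta)\leq32AL$. For this $\theta$ one has $E(Z_S^2)\leq33A^2L^2$. By
Bayes' rule, the conditional law of $\sigma$ given $(S,X_S)$ has relative
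entropy $D=E(Z_S\mid S,X_S)$, and so $E(D^2)\leq E(Z_S^2)$. Lemma
\ref{level} now gives $\Phi_t(\frac12)\leq\Phi_t(\theta)\leq CA^2L^2$.
\end{proof}

\section{Amplifying the Effect of the Starting Chamber} \label{amp}

Put $b=\lceil9\trel\rceil$, so that $\lambda^b\leq e^{-9}<64^{-2}$. This
section proves the following counterpart of Proposition \ref{upper}.

\begin{prop} \label{lower}
Let $K=2^r\geq16L$, where $r$ is an integer. For every $t$ there is an
encoding with
\[ \Phi_t\left(\tfrac12\right)\geq\frac{K\,d(t+8br)^2}{CL^2}. \]
\end{prop}

The idea is as follows. The last $8br$ steps cut the deck into piles, and
the starting chamber affects only the order within piles. A given card is
unlikely to land in a typical pile. So if one keeps about a $1/K$ fraction
of the piles, there are enough cards to make $K$ copies of each. Cutting
each copy in two and recombining the parts gives $K^2$ overlapping copies,
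a net gain of a factor $K$. Piles which some card is likely to enter need a
separate construction.

Write $s=8r$ and $d=d(t+bs)$. A letter will mean a block of $b$
consecutive labels of one card, and a word will mean a sequence of $s$
letters. Let $a_v$ be the word formed by the $bs$ most recent labels of
$v$. Let $\Omega$ be a countable set consisting of the zero word and one
word from each pair $\pm a\neq0$ which contains an atom of the law of some
$a_v$.

A signed card is a pair $(v,e)$ with $e=\pm1$. For $a\in\Omega$ define the
pile
\[ P_a=\{(v,e):a_v=ea\}, \]
where only $e=1$ is allowed when $a=0$. Let $q_a(v,e)$ be the probability
that $(v,e)\in P_a$. Each card lies in at most one pile, with at most one
sign, and different cards behave independently. In particular
$\sum_{a,e}q_a(v,e)\leq1$.

Let $P$ be a set of signed cards in which no card occurs twice. For
$a\neq0$ let $\A_a(P)$ consist of the hyperplanes of $\A$ of the form
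$ex_u=e'x_v$ with $(u,e),(v,e')\in P$. Let $\A_0(P)$ consist of all
hyperplanes of $\A$ which involve only cards of $P$. Let $Q_a^y(P)$ be the
law of the signs of $X^y_t$ on $\A_a(P)$. Finally let
\[ h(Q,Q')^2=\sum_x\left(\sqrt{Q(x)}-\sqrt{Q'(x)}\right)^2. \]
The Hellinger distance $h$ is a metric which dominates total variation,
$h^2$ is subadditive on product measures, and
\begin{equation} \label{chi}
h(Q,Q')^2\leq\sum_x\frac{(Q(x)-Q'(x))^2}{Q(x)+Q'(x)}.
\end{equation}

\begin{lemma} \label{piles}
There are generic points $y,y'$ such that the numbers
\[ h_a=E\,h(Q^y_a(P_a),Q^{y'}_a(P_a))^2 \]
satisfy $\sum_{a\in\Omega}h_a\geq d^2$.
\end{lemma}

\begin{proof}
Since $\pi$ is a mixture of the laws of the $X^y_{t+bs}$, two of these laws
are at distance at least $d$. Let $y,y'$ be their starting points, and
condition on all the words $a_v$. By (\ref{lex}), this determines the sign
of every hyperplane which does not vanish on the words. If $u\neq v$ and
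$a_u=\pm a_v$, then by independence $a_u$ is almost surely an atom of its
law. So almost surely the hyperplanes which do vanish on the words are
exactly those in the sets $\A_a(P_a)$. Their signs come from the remaining
$t$ steps. They have law $Q^y_a(P_a)$, independently for different $a$,
since different piles have no card in common. The lemma follows from the
properties of $h$ above and Jensen's inequality.
\end{proof}

Call a word dominated if a single letter occupies more than half of its
$s$ positions, and ordinary otherwise. The zero word is dominated. By
Lemma \ref{piles}, the sum of $h_a$ over one of these two classes is at
least $d^2/2$. Thus Proposition \ref{lower} follows from Lemmas \ref{ord}
and \ref{dom}. In both proofs $S$ is a uniformly random subset of $[n]$.

\begin{lemma} \label{ord}
If the sum of $h_a$ over ordinary words is at least $d^2/2$, then some
encoding has $\Phi_t(\frac12)\geq Kd^2/(CL^2)$.
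\end{lemma}

\begin{proof}
For $a\neq0$ the law $Q_a^y(P)$ depends on $y$ only through the order of the
numbers $ey_v$ for $(v,e)\in P$. No card occurs twice in $P$, so every
order can occur. Hence $Q^{\prec}_a(P)$ is defined for any total order
$\prec$ on the $2n$ signed cards.

To raise a set $U$ of signed cards is to move it above its complement,
keeping the order within $U$ and within the complement. By radix sorting,
any order can be turned into any other by $\ell=\lceil\log_22n\rceil$
raisings. The triangle and Cauchy--Schwarz inequalities then give an order
$\prec$ and a set $U$ such that, with $\prec'$ the result of raising $U$,
the numbers $g_a=E\,h(Q_a^\prec(P_a),Q_a^{\prec'}(P_a))^2$ satisfy
\[ \sum_{a\ {\rm ordinary}}g_a\geq\frac{d^2}{2\ell^2}. \]

Next we select the piles. For a given card, at most one letter has
probability greater than $\frac12$. So for ordinary $a$,
\[ q_a(v):=q_a(v,1)+q_a(v,-1)\leq2\cdot2^{-s/2}=2K^{-4}. \]
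Color the ordinary words of $\Omega$ independently and uniformly with $16K$
colors. For a given card $v$ and a given color, let $\Lambda$ be the sum of
$q_a(v)$ over the words of that color. Since $e^x\leq1+2x$ on $[0,1]$ and
$E(\Lambda)\leq1/(16K)$, one has $E\exp(K^4\Lambda/2)\leq\exp(K^3/16)$.
Hence
\[ P\left(\Lambda>\frac1{2K}\right)\leq e^{-3K^3/16}<\frac{1}{16Kn}, \]
using $K\geq16L$. Fix a coloring in which all $16Kn$ of these sums are at
most $1/(2K)$. One of its color classes $\Gamma$ satisfies
\begin{equation} \label{gamma}
\sum_{a\in\Gamma}g_a\geq\frac{d^2}{32K\ell^2}, \qquad
\sum_{a\in\Gamma}q_a(v)\leq\frac1{2K}\ \mbox{ for all } v.
\end{equation}

The encoding is now built at random. Independently give each card $v$ at
most one ticket. For $a\in\Gamma$, $1\leq i\leq K$ and $e=\pm1$, the ticket
$(a,i,e)$ has probability $2q_a(v,e)$. This is possible by
(\ref{gamma}). For each of the finitely many words $a$ which appear on a
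ticket, the vector $\sigma$ will have $2K$ coordinates, named
$\alpha_{a,i}$ and $\beta_{a,i}$. Give a card $v$ with ticket $(a,i,e)$ the
height
\[ \left\{\begin{array}{ll}
2 & \mbox{if $(v,e)\in U$ and $\alpha_{a,i}=-1$,}\\
0 & \mbox{if $(v,e)\notin U$ and $\beta_{a,i}=-1$,}\\
1 & \mbox{otherwise.}\end{array}\right. \]
Choose a generic $y(\sigma)$ for which the numbers $ey_v(\sigma)$ of the
ticketed cards are ordered first by height and then by $\prec$.

For $a\in\Gamma$ and $1\leq i,j\leq K$, let $P_{a,i,j}$ consist of the
signed cards $(v,e)$ with $v\in S$ such that either $(v,e)\in U$ and $v$
has ticket $(a,i,e)$, or $(v,e)\notin U$ and $v$ has ticket $(a,j,e)$. Over
the choice of the tickets and of $S$, this set has the same law as
$P_a$. The order which $y(\sigma)$ induces on it is $\prec$ when
$\alpha_{a,i}=\beta_{a,j}=1$, and is $\prec'$ in the other three cases.

Fix the tickets and $S$. Let $Y$ be the list of signs on $\A_a(P_{a,i,j})$,
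which is a function of $X_S$, and let $Q,Q'$ be its laws under the two
orders. By Bayes' rule and (\ref{chi}),
\[ E\left[E(\alpha_{a,i}\beta_{a,j}\mid Y)^2\right]
=\frac14\sum_x\frac{(Q(x)-Q'(x))^2}{Q(x)+3Q'(x)}\geq\frac{h(Q,Q')^2}{12}. \]
Conditioning on all of $X_S$ can only increase the left side. If $a$
appears on no ticket then $P_{a,i,j}$ is empty and $h(Q,Q')=0$. Sum over
$a,i,j$, and average over $S$ and the tickets. This shows that the mean of
$\Phi_t(\frac12)$ over the tickets is at least
\[ \frac{K^2}{12}\sum_{a\in\Gamma}g_a\geq\frac{Kd^2}{384\,\ell^2}. \]
Some choice of tickets does at least this well, and $\ell\leq CL$.
\end{proof}

\begin{lemma} \label{dom}
If the sum of $h_a$ over dominated words is at least $d^2/2$, then some
encoding has $\Phi_t(\frac12)\geq Kd^2/256$.
\end{lemma}

\begin{proof}
In this proof $a$ ranges over the dominated words of $\Omega$. Let $c$ be
the letter which dominates $a$. Call $(v,e)$ heavy for $a$ if a letter of
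card $v$ equals $ec$ with probability greater than $1/64$, and light
otherwise. Three facts are needed.
\begin{enumerate}
\item No hyperplane of $\A_a(P)$ involves only heavy members of $P$. Such a
hyperplane would vanish on $b$ consecutive label vectors with probability
greater than $64^{-2}>\lambda^b$.
\item At most two signed cards are heavy for $a$. Indeed $\R$ contains every
hyperplane $x_u=x_v$, so by the same argument there is at most one of each
sign.
\item For each $v$, the sum of $q_a(v,e)$ over all $(a,e)$ such that $(v,e)$
is light for $a$ is at most $1/(4K)$. This sum is at most the probability
that $s/2+1$ letters of $a_v$ equal a common letter of probability at most
$1/64$. That probability is at most $2^s64^{-s/2}=K^{-16}$.
\end{enumerate}

Let $M$ exceed every $|y_v|$ and $|y'_v|$. Define $Q^*_a(P)$ in the same way
as $Q^y_a(P)$, after replacing $y_v$ by $e(M+v)$ for each light $(v,e)\in
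P$. By the first fact, the light coordinates then decide the starting sign
of every hyperplane of $\A_a(P)$. So the same law $Q^*_a(P)$ is obtained
from $y'$. By the triangle inequality, after exchanging $y$ and $y'$ if
necessary, the numbers $g_a=E\,h(Q^y_a(P_a),Q^*_a(P_a))^2$ have sum at least
$d^2/8$.

Again give each card at most one ticket, independently. If $(v,e)$ is light
for $a$, then each ticket $(a,i,e)$ with $1\leq i\leq K$ has probability
$2q_a(v,e)$. If $(v,e)$ is heavy for $a$, then the ticket $(a,0,e)$ has
probability $q_a(v,e)/2$. By the third fact and $\sum_{a,e}q_a(v,e)\leq1$,
each of the two kinds has total probability at most $\frac12$. Take
coordinates $\alpha_{a,1},\dots,\alpha_{a,K}$ of $\sigma$ for each $a$ which
appears on a ticket. Obtain $y(\sigma)$ from $y$ by replacing $y_v$ with
$e(M+v)$ whenever $v$ has a ticket $(a,i,e)$ with $i\geq1$ and
$\alpha_{a,i}=-1$.

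For $1\leq i\leq K$ let $P_{a,i}$ consist of the $(v,e)$ such that $v\in S$
and $v$ has ticket $(a,i,e)$ or $(a,0,e)$. A light signed card belongs to
$P_{a,i}$ with probability $q_a(v,e)$, and a heavy one with probability
$q_a(v,e)/4$. By the second fact, the law of $P_{a,i}$ is pointwise at
least $1/16$ times the law of $P_a$.

Given the tickets and $S$, the list $Y$ of signs on $\A_a(P_{a,i})$ has law
$Q=Q^y_a(P_{a,i})$ if $\alpha_{a,i}=1$, and law $Q^*=Q^*_a(P_{a,i})$
otherwise. Thus
\[ E\left[E(\alpha_{a,i}\mid Y)^2\right]
=\frac12\sum_x\frac{(Q(x)-Q^*(x))^2}{Q(x)+Q^*(x)}\geq\frac{h(Q,Q^*)^2}{2}. \]
As in Lemma \ref{ord}, the mean of $\Phi_t(\frac12)$ over the tickets is at
least $\frac{K}{32}\sum_ag_a\geq Kd^2/256$.
\end{proof}

\noindent {\sc Proof of Theorem \ref{main}:}
One may assume that $d(t)<1$. When $2^r\geq16L$, Propositions \ref{upper}
and \ref{lower} give
\[ (1-d(t))\,d(t+8br)\leq CL^2\,2^{-r/2}. \]
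For smaller $r\geq0$ this holds because the left side is at most one. Take
$r=\lfloor\tau/(8b)\rfloor$, and use that $d$ is non-increasing and
$b\leq10\trel$. This proves the first assertion. For the second, take
$t=\tmix(1-\epsilon)$ and recall that $L\leq\log(4n^2)$ when $\A=\R$.
$\Box$

\section{Cutoff and Sharpness} \label{cut}

A sequence of chains has cutoff if $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$
for every $\epsilon\in(0,\frac12)$. By Theorem \ref{main}, a sequence of
product shuffles of type $A$, $B$ or $D$ has cutoff whenever
\[ \frac{\tmix(1/4)}{\trel\log\log n}\to\infty. \]
For shuffles with a bounded number of piles, a counting argument supplies
the required lower bound on the mixing time.

\begin{cor} \label{riffle}
Fix $k\geq2$. Consider product shuffles on the reflection arrangements of
type $A$, $B$ or $D$ in which all labels lie in a set of $k$ numbers. If
$\trel=o(\log n/\log\log n)$, then there is cutoff as $n\to\infty$. In
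particular, suppose that every card takes each of the $k$ labels with
probability at least a fixed $p>0$. Then there is cutoff, with a window of
order at most $\log\log n$.
\end{cor}

\begin{proof}
Let $W$ be the reflection group and put $m=k^{tn}$. The first $t$ steps
amount to projecting the starting chamber onto one of at most $m$ faces
$F$. The stabilizer $W_F$ contains all permutations of cards with equal
sequences of labels, so $|W_F|\geq n!/m$. The projection onto $F$ is
$W_F$-equivariant, so the proportion of chambers which it sends to a given
chamber is at most $1/|W_F|$. Hence each chamber can be reached in $t$
steps from a proportion at most $m^2/n!$ of the starting
chambers. Averaging over $\pi$, there is a starting chamber from which the
reachable set has $\pi$-measure at most $m^2/n!$. Thus
$d(t)\geq1-k^{2tn}/n!$, which tends to one if $k^{2t}\leq n/3$. The mixing
time is therefore at least of order $\log n$, and Theorem \ref{main}
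applies.

For the last assertion, fix all but one of the labels on which a
hyperplane $H$ depends. At most one value of the remaining label makes
$H(\xi)$ vanish, so $\lambda\leq1-p$.
\end{proof}

The window for ordinary riffle shuffles is bounded \cite{BaD}, so the
factor $\log\log n$ might be thought an artifact of the proof. Proposition
\ref{sharp} shows that it is needed. The example has a block of cards
which have never been separated from one another. A short block is
invisible unless a special card happens to mark its position.

\begin{prop} \label{sharp}
For all large $n$ there is a product shuffle of type $A$ on $n+1$ cards
with $\trel\leq2$ and
\[ \tmix(.3)-\tmix(.7)\geq\tfrac12\log_2\log_2n-12. \]
\end{prop}

\begin{proof}
Put $\ell=\log_2n$. Each of $n$ plain cards has label $0$ with probability
$\frac12$, and otherwise has a label uniform on $[-1,1]$. One more card,
the marker, has label $0$ with probability $1-1/\ell$ and label $2$
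otherwise. Then $\lambda\leq\frac12$. The block at time $t$ is the set of
plain cards whose $t$ labels are all zero.

Take $t=\lfloor\ell\rfloor-10$, and start with the marker on top. The block
has at least $5$ cards with probability at least $.99$. Independently, the
marker has only zero labels with probability at least $1/e$. When both
happen, the five cards directly below the marker are in their starting
order. The $\pi$-probability of this event, averaged over the starting
order of the plain cards, is at most $1/120$. Hence $d(t)>.3$.

Now take $t=\lceil\ell-\frac12\log_2\ell\rceil$, and condition on the
$j=\lfloor\ell/2\rfloor$ most recent labels of every card. Let $N$ be the
number of plain cards for which these labels are all zero. With
probability $1-e^{-1/2}+o(1)$, the marker has a label $2$ among them and
$\sqrt n/2\leq N\leq3\sqrt n$. Assume this. Then only the relative order of
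these $N$ cards remains to be determined. The size $m$ of the block has
conditional mean at most $3\sqrt\ell$, so $m\leq\ell^{2/3}$ with probability
$1-o(1)$.

Given $m$, the number of the $N$ cards which lie above the block is
binomial with parameters $N-m$ and $\frac12$. Given this number too, the
order of the $N$ cards is uniform subject to the cards in the $m$ positions
of the block being in their starting order. Its density with respect to
the uniform distribution is $m!$ times an indicator, and the indicators
for disjoint sets of positions are independent. Two independent choices of
the positions overlap with probability at most $Cm/\sqrt N$. So given
$m\leq\ell^{2/3}$, the chi-square distance from uniformity is at most
$Cm\cdot m!/\sqrt N=o(1)$, whatever the starting order.

It follows that the laws at time $t$ from any two starting orders are
within $e^{-1/2}+o(1)$ of each other. Thus $d(t)\leq.7$ for large $n$.
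\end{proof}

{\bf Remarks:}
\begin{enumerate}
\item For the Tsetlin library in continuous time, put $w=\min_{u\neq
v}(w_u+w_v)$ and take $h=1/w$ in Example 2. Then $\lambda=1/e$, and the
window has length $O(w^{-1}\log\log n)$ for arbitrary rates.

\item Let $\A$ come from a graph in which no vertex has more than $\alpha$
pairwise non-adjacent neighbors. When a vertex is added to an acyclic
orientation, its in-neighbors form an order ideal among its neighbors. The
ideal is determined by its maximal elements, which are pairwise
non-adjacent. So $J\leq n^\alpha$, and Theorem \ref{main} gives a window of
$O(\trel\log(\alpha\log n))$. Here $\trel$ still refers to the complete
graph. For claw-free graphs and graphs of bounded degree this is the same
bound as for a deck of cards.

\item Independence of the labels cannot simply be dropped. Following Pak's
example (Chapter 18 of \cite{LP}), replace each inverse riffle shuffle by
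a uniformly random permutation with probability $1/\log n$. This is a
hyperplane walk with $\trel\leq2$. Its distance to stationarity is that of
the riffle shuffle multiplied by $(1-1/\log n)^t$, so it has no cutoff.

\item Theorem \ref{main} does not locate the cutoff. Nor does it apply to
those face weights of \cite{F} which do not come from independent labels,
such as the signed weights at bad primes. Section \ref{conc} is valid for
independent labels on any central arrangement. Only Section \ref{amp} uses
the form of the hyperplanes, and it would be of interest to remove that
restriction.
\end{enumerate}

\end{document}
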